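\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\def\Sph{\mathbb S}\def\R{\mathbb R}\def\CP{\mathbb{CP}}\def\cO{\mathcal O}
\def\Ric{\mathrm{Ric}}\def\Rm{\mathrm{Rm}}\def\tr{\operatorname{tr}}\def\ep{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Cohomogeneity one steady solitons in dimension six]{Noncollapsed cohomogeneity one steady Ricci solitons in dimension six, and Appleton's conjecture over product bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all simply connected cohomogeneity one six-manifolds that carry an invariant, non-Ricci-flat, $\kappa$-noncollapsed steady gradient Ricci soliton. Apart from some actions with principal orbit $\Sph^2\times\Sph^3$, we also classify the solitons. The main step, valid in all dimensions, concerns line bundles over a product of positive K\"ahler--Einstein manifolds, with one warping function for each factor. A noncollapsed soliton of this form exists if and only if the degree exceeds the Fano index on some factor. If moreover no degree is below the index, there is exactly one such soliton for each choice of the radii of the zero section. The case of one factor is Appleton's conjecture.
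\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g,f)$ be a complete steady gradient Ricci soliton, so that
\[
\Ric+\nabla^2f=0,\qquad R+|\nabla f|^2=C .
\]
The constant $C$ is positive unless $g$ is Ricci-flat \cite{Chen}. The soliton is \emph{$\kappa$-noncollapsed} if every ball of radius $s$ on which $|\Rm|\le s^{-2}$ has volume at least $\kappa s^n$. We call it \emph{noncollapsed} if this holds for some $\kappa>0$, and \emph{collapsed} otherwise. Only noncollapsed solitons can model finite-time singularities of compact Ricci flows.

The first examples with cohomogeneity one symmetry are Bryant's rotationally symmetric solitons \cite{Bryant}. Ivey \cite{Ivey} and Dancer--Wang \cite{DW09} found the one-parameter family $\mathcal{IDW}$ of doubly warped solitons on $\R^{p+1}\times\Sph^q$, $p,q\ge2$. Appleton \cite{App} constructed noncollapsed solitons on line bundles over a positive K\"ahler--Einstein manifold, when the degree exceeds the Fano index. Chi \cite{Chi} gave further examples over $\CP^{2m+1}$.

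Appleton conjectured that his solitons are unique within his ansatz. This was proved by Ribeiro--Tran \cite{RT} in dimension four and by Deng--Wang \cite{DeWa} in general, and Law \cite{Law} obtained the uniqueness independently. Deng--Wang went on to classify the noncollapsed cohomogeneity one steady solitons in dimensions four and five. Up to finite covers, only the Bryant, Appleton and $\mathcal{IDW}$ solitons occur there.

We treat dimension six, where infinitely many new families appear. Write $\cO(-k,-l)$ for the line bundles over $\CP^1\times\CP^1$, and $E_p$ for the bundle $\cO(-p)\oplus\cO(-p)$ over $\CP^1$. The group $SU(2)\times SU(2)$ acts on these spaces and on $T\Sph^3$.

\begin{theo}\label{thm:six}
Let $(M^6,g,f)$ be a complete, non-Ricci-flat, noncollapsed steady gradient Ricci soliton with an isometric cohomogeneity one action of a compact connected Lie group. Pass to the (finite) universal cover and identify actions that have the same orbits. Then, up to scaling, one of the following holds.
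\begin{enumerate}[label=\textup{(\roman*)}]
\item $M=\R^6$, and $g$ is the Bryant soliton.
\item $M=\cO_{\CP^2}(-k)$ with $k\ge4$, and $g$ is Appleton's soliton.
\item $M=\R^3\times\Sph^3$ or $\R^4\times\Sph^2$ with the product action, and $g\in\mathcal{IDW}$.
\item $M=\cO(-k,-l)$ with $k\ge3$, $k\ge l\ge0$, $l\ne1$, and $g$ belongs to the connected one-parameter family of Theorem \ref{thm:unique}.
\item $M=\cO(-k,-1)$ with $k\ge3$, or $M=E_p$ with $p\ge2$. The metric has the form \eqref{eq:ansatz} below, with $a^2\asymp b_1^2\asymp b_2^2\asymp t$ at infinity.
\item $M=E_1$ or $M=T\Sph^3$.
\end{enumerate}
Conversely, each of these actions preserves such a soliton, and each action in \textup{(iii)--(vi)} preserves uncountably many non-homothetic ones.
\end{theo}

So a simply connected six-manifold carries such a soliton if and only if it is diffeomorphic to
\[
\R^6,\quad \R^3\times\Sph^3,\quad \R^4\times\Sph^2,\quad \cO_{\CP^2}(-k)\ (k\ge4),\quad\text{or}\quad\cO(-k,-l)\ (k\ge3,\ l\ge0).
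\]

The new solitons come from two results that hold in every dimension. Let $(B_i^{2n_i},g_i,\omega_i)$, $1\le i\le m$, be compact K\"ahler--Einstein manifolds with $\Ric(g_i)=g_i$. Let $\mathcal L\to\prod B_i$ be a complex line bundle with
\[
c_1(\mathcal L)=-\textstyle\sum\ep_i\,c_1(B_i),\qquad \ep_i\ge0 .
\]
Thus $\ep_i$ is the degree on $B_i$ divided by the Fano index. We call $B_i$ \emph{twisted} if $\ep_i>0$. An untwisted factor may be any Einstein manifold with $\Ric(g_i)=g_i$. Let $\theta$ be a connection form of period $2\pi$ with $d\theta=\sum\ep_i\omega_i$, and consider
\begin{equation}\label{eq:ansatz}
g=dt^2+a(t)^2\theta^2+\sum_{i=1}^m b_i(t)^2g_i,\qquad f=f(t).
\end{equation}
Each choice of positive numbers $C,b_1(0),\dots,b_m(0)$ determines one maximal solution of the soliton equation that is smooth across the zero section. K\"ahler solitons of this form were found by Dancer--Wang \cite{DW11}, and complete non-K\"ahler ones by Wink \cite{Wink}.

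\begin{theo}\label{thm:exist}
The bundle $\mathcal L$ carries a complete noncollapsed soliton of the form \eqref{eq:ansatz} with $C>0$ if and only if $\max_i\ep_i>1$. In that case there is one for all radii with $\sum n_i(\ep_i-1)b_i(0)^{-2}>0$. Every such soliton satisfies $a^2\asymp b_i^2\asymp t$ at infinity.
\end{theo}

\begin{theo}\label{thm:unique}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Suppose $\min_i\ep_i\ge1$ and $\max_i\ep_i>1$. For all radii $b_1(0),\dots,b_m(0)$ there is $C_*>0$ such that the maximal solution is
\[
\begin{cases}
\text{incomplete},&C<C_*,\\
\text{complete and noncollapsed},&C=C_*,\\
\text{complete and collapsed},&C>C_*.
\end{cases}
\]
\item Suppose $\ep_1>1$ and $\ep_2=\dots=\ep_m=0$. For all $C,b_2(0),\dots,b_m(0)$ there is $b_*>0$ such that the same three alternatives hold for $b_1(0)<b_*$, $b_1(0)=b_*$ and $b_1(0)>b_*$.
\end{enumerate}
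Both thresholds are continuous functions. So in either case the noncollapsed solutions, up to scaling, form a single family parametrized by $\R^{m-1}$.
\end{theo}

Since $\ddot f(0)=-C/2$, either part with $m=1$ is Appleton's conjecture in the form \cite[Theorem 1.3]{DeWa}.

\begin{rem}
Cases \textup{(i)--(iv)} of Theorem \ref{thm:six} are complete classifications of the metrics. Cases \textup{(v)} and \textup{(vi)}, where the principal orbit is $\Sph^2\times\Sph^3$, are not. In \textup{(v)} we do not prove that the solitons form a single curve. In \textup{(vi)} an invariant metric may have an off-diagonal term, and we prove only existence.
\end{rem}

The proofs in \cite{DeWa,Law} use the increasing function $a^2/b^2$ as a coordinate. With several twisted factors this coordinate is not available. For part (a) we use $-f/C$ instead, and show that the linearized equation preserves a cone. Linearization in the shooting parameter is also used in \cite{RT}. For part (b) we use an $f$-harmonic coordinate, in which the equation itself preserves order. The shooting argument for existence follows Appleton's.

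Section 2 collects preliminaries. Theorems \ref{thm:exist} and \ref{thm:unique} are proved in Sections 3 and 4. Section 5 lists the actions in dimension six, and Section 6 proves Theorem \ref{thm:six}. Appendix A derives the linearized equations.

\section{Preliminaries of cohomogeneity one steady solitons}

Let $g=dt^2+g_t$ and $f=f(t)$, where $t$ is the distance from a compact submanifold of codimension at least two. We assume that $g$ has cohomogeneity one or has the form \eqref{eq:ansatz}. We take $C>0$ and $f(0)=0$. A dot denotes $d/dt$, and $c,c'$ are positive constants that may change from line to line.

Let $L$, $r$ and $S$ be the shape operator, Ricci endomorphism and scalar curvature of $g_t$. Let $W$ be a constant multiple of $e^{-f}\mathrm{Vol}(g_t)$, and put $\xi=\dot W/W=\tr L-\dot f$. For functions of $t$ we have $\Delta_fu=\ddot u+\xi\dot u=W^{-1}(W\dot u)^{\cdot}$. The soliton equation gives (see \cite{DW11})
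\begin{equation}\label{eq:general}
\dot L+\xi L=r,\qquad \dot\xi=-\tr L^2,\qquad \Delta_ff=-C,\qquad \Delta_f\log W=C+S .
\end{equation}
In particular $-W\dot f=C\int_0^tW>0$.

\begin{lem}\label{lem:sub}
If $g$ is complete, then $\xi\ge\sqrt C$. Hence a function with $\Delta_fu\ge0$ for large $t$ is bounded below as $t\to\infty$.
\end{lem}

\begin{proof}
Since $R\ge0$ \cite{Chen}, we have $|\dot f|\le\sqrt C$, that is, $W\ge\sqrt C\int_0^tW$. So $\int_0^tW$ grows at least like $e^{\sqrt Ct}$. As $\xi$ is nonincreasing, $\xi\ge\sqrt C$. Finally, $W\dot u$ is bounded below and $1/W$ is integrable at infinity.
\end{proof}

We take the following facts from Deng--Wang.

\begin{prop}[{\cite[Lemma 2.1, Corollary 2.4, Theorem 2.5, Propositions 4.1, 4.2, Lemma 5.4]{DeWa}}]\label{prop:DW}
On a complete non-Ricci-flat cohomogeneity one steady gradient Ricci soliton, the potential can be chosen invariant. There is exactly one non-principal orbit, and its codimension is at least two. Moreover $\tr L>0$ and $\dot f\to-\sqrt C$. If the soliton is noncollapsed, then $|\Rm|=O(1/t)$, the fundamental group is finite, and the action lifts to the universal cover.
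\end{prop}

\begin{lem}\label{lem:loop}
Suppose that $g$ is complete and $|\Rm|=O(1/t)$. If $M$ contains a totally geodesic surface with metric $dt^2+a(t)^2d\psi^2$, where $\psi$ is periodic and $a$ is bounded, then $g$ is collapsed.
\end{lem}

\begin{proof}
Through each distant point of the surface there is a geodesic loop of bounded length, namely a shortest loop going once around the end. It is also a geodesic loop of $M$. But noncollapsing would make the injectivity radius at least $c\sqrt t$, by \cite{CGT}.
\end{proof}

Inequalities between vectors are meant componentwise.

\begin{lem}\label{lem:positive}
Let $X'\ge\mathbf M(\tau)X$ on $(-\infty,\tau_1]$, where $\mathbf M$ is continuous with nonnegative off-diagonal entries. Suppose that, as $\tau\to-\infty$, the negative part of $X$ is $O(e^{c\tau})$ and $\mathbf M$ tends to a matrix having no eigenvalue with positive real part. Then $X\ge0$.
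\end{lem}

\begin{proof}
The propagator $\Phi(\tau,\tau_0)$ of $\mathbf M$ has nonnegative entries for $\tau\ge\tau_0$, so $X(\tau)\ge\Phi(\tau,\tau_0)X(\tau_0)$. Its norm is $O(e^{c|\tau_0|/2})$. Let $\tau_0\to-\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:exist}}

For the metric \eqref{eq:ansatz} put
\[
L_0=\frac{\dot a}a,\qquad L_i=\frac{\dot b_i}{b_i},\qquad x_i=\frac{\ep_i^2a^2}{2b_i^2}.
\]
The first equation in \eqref{eq:general} becomes
\begin{equation}\label{eq:ode}
\Delta_f\log a=r_0=\sum_i\frac{n_ix_i}{b_i^2},\qquad \Delta_f\log b_i=r_i=\frac{1-x_i}{b_i^2},
\end{equation}
and $S=\sum n_i(2-x_i)b_i^{-2}$. We need two kinds of initial conditions.
\begin{itemize}
\item[(B)] $a\sim t$ and all $b_i(0)>0$. The manifold is $\mathcal L$.
\item[(N)] $B_1=\CP^{n_1}$, $\ep_1=1/(n_1+1)$, $a\sim t$, $b_1\sim t/\sqrt{2n_1+2}$, and $b_i(0)>0$ for $i\ge2$. Here $x_1(0)=1/(n_1+1)$.
\end{itemize}
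Type (N) includes $\mathbb C^3$, with $m=1$ and $n_1=2$. It also includes $E_p$, with $m=2$, $n_1=n_2=1$ and $\ep_2=p/2$. In both types $WL_0$ and $WL_i$ have nonnegative limits at $t=0$. So $L_0>0$, and $L_i>0$ as long as $x_i<1$.

\begin{lem}\label{lem:local}
On $\mathcal L$ there is a unique smooth local solution for given $C$ and $b_i(0)$. On $E_p$ there is a unique one for given $C$, $b_2(0)$ and $\gamma\in\R$, where $\log(a/2b_1)=\gamma t^2+O(t^4)$. If each noncollapsing $b_i$ is divided by $b_i(0)$, the solutions depend analytically on $C$, $\gamma$ and $b_i(0)^{-2}$, including at the value zero.
\end{lem}

\begin{proof}
Write $a$ and $b_i$ as their leading terms times $e^{U_0}$ and $e^{U_i}$. Then \eqref{eq:ode} and $\Delta_ff=-C$ form a regular singular system for $(U_0,\dots,U_m,f)$. It is analytic in $t^2$ and the parameters, and its linear part is triangular.

On $\mathcal L$ the indicial roots are $0$ and $-1$. On $E_p$ they are $0,-2$ for $U_2$ and $f$, then $-1,-4$ for $U_0+2U_1$, and $2,-4$ for $U_0-U_1$. The last equation reads $(t\partial_t-2)(t\partial_t+4)(U_0-U_1)=O(t^4)$, so $\gamma$ is free. The standard theory of such systems gives a unique solution. It is a convergent series in $t^2$, and so defines a smooth metric.

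It remains to check the radial equation. The function $\mathcal Q=\dot\xi+\tr L^2=C+S+\tr L^2-\xi^2$ is bounded near $t=0$ and satisfies $\dot{\mathcal Q}=-2\xi\mathcal Q$. Hence it vanishes.
\end{proof}

Define
\[
Y_i=\frac{\ep_ia^2}{b_i^2},\qquad u_i=2aL_i-Y_i,\qquad
j=\frac{\xi-L_0}a-\sum\frac{n_i\ep_i}{b_i^2}=\frac{\sum n_iu_i-a\dot f}{a^2}.
\]
The $u_i$ vanish on the K\"ahler solutions. From \eqref{eq:general} and \eqref{eq:ode},
\begin{equation}\label{eq:j}
\Big(\frac{\xi-L_0}a\Big)^{\cdot}=-\frac{r_0+\sum2n_iL_i^2}a,\qquad \frac{dj}{dt}=-\frac1{2a^3}\sum n_iu_i^2 .
\end{equation}
In type (B) we have $L_i\sim t/(2b_i(0)^2)$ and $\dot f\sim-Ct/2$, so
\begin{equation}\label{eq:j0}
j(0)=\frac C2-\sum\frac{n_i(\ep_i-1)}{b_i(0)^2}.
\end{equation}
The next lemma extends Appleton's completeness criterion for $m=1$.

\begin{lem}\label{lem:complete}
A maximal solution is complete if and only if
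\begin{equation}\label{eq:safe}
x_i\le\frac1{n_i+1}\quad\text{for all }i
\end{equation}
on its whole interval. Once \eqref{eq:safe} fails, it fails at all later times. A complete solution has $j>0$, and in type \textup{(B)} it satisfies \eqref{eq:safe} strictly.
\end{lem}

\begin{proof}
Under \eqref{eq:safe}, the functions $L_0,L_i,-\dot f$ are positive and bounded by the nonincreasing function $\xi$. So the solution exists for all $t$.

For a twisted factor,
\begin{equation}\label{eq:x}
\Delta_f\log x_i=2(r_0-r_i)\ge2\big((n_i+1)x_i-1\big)b_i^{-2}.
\end{equation}
Hence, once $x_i$ rises above $1/(n_i+1)$, it keeps increasing.

Now let the solution be complete. If the nonincreasing function $(\xi-L_0)/a$ became negative, then $\dot a\ge ca^2$ afterwards, and $a$ would blow up. So $r_0/a$ is integrable at infinity by \eqref{eq:j}. Thus $b_i^{-4}$ is integrable for every twisted factor. It follows that $\liminf\sum n_i\ep_ib_i^{-2}=0$, and $j\ge0$ by monotonicity. If $j$ vanished somewhere, all $u_i$ would vanish afterwards, giving $j=-\dot f/a>0$. So $j>0$.

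Suppose that \eqref{eq:safe} fails for some $i$. Then $\Delta_f(\log x_i-c\log b_i)\ge0$ for large $t$, so $x_i\ge c'b_i^c$ by Lemma \ref{lem:sub}. Since $b_i$ is unbounded, $x_i\to\infty$. But then $\Delta_f\log b_i<0$ for large $t$, and Lemma \ref{lem:sub} makes $b_i$ bounded, a contradiction. Strictness in type (B) follows from \eqref{eq:x} and the strong maximum principle.
\end{proof}

\begin{lem}\label{lem:trap}
Suppose that at some time $t_0>0$
\begin{equation}\label{eq:trap}
2L_0<\xi,\qquad \sum n_ix_i<e^{-4}/16 .
\end{equation}
Then the solution is complete and $a\le e^2a(t_0)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:complete}, \eqref{eq:safe} holds up to $t_0$. Work on the maximal interval $[t_0,t_1)$ on which $a<e^2a(t_0)$ and \eqref{eq:safe} is strict. There $b_i$ increases, so
\[
x_i\le\bar x_i\big(b_i(t_0)/b_i\big)^2,\qquad \bar x_i:=e^4x_i(t_0),\qquad \textstyle\sum n_i\bar x_i<1/16 .
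\]
Since $\xi\ge2L_i$, we have $b_i\ddot b_i\le1-\dot b_i^2$ on $(0,t_1)$, and so $\dot b_i\le1$. Together with $x_i\le\frac12$, this gives $\Delta_fb_i^{-1/4}\le-\frac1{16}b_i^{-9/4}$. Therefore
\[
u=\log a+16\sum n_i\bar x_i\big(b_i(t_0)/b_i\big)^{1/4}
\]
satisfies $\Delta_fu\le0$, and $W\dot u\le(WL_0)(t_0)$.

Next, $(W(\xi-2L_0))^\cdot=W(C+S-2r_0)>0$, so $2L_0<\xi$ persists. Hence
\[
-\dot\xi\le L_0^2+\tfrac12(\xi-L_0)^2\le\tfrac12\xi^2 .
\]
Thus $\sqrt W$ is convex, and $\int_{t_0}^{t_1}W(t_0)/W\le2/\xi(t_0)$. We obtain
\[
\log a\le u\le u(t_0)+2L_0(t_0)/\xi(t_0)<\log a(t_0)+2 .
\]
So neither inequality defining $t_1$ can become an equality. Lemma \ref{lem:complete} finishes the proof.
\end{proof}

\begin{prop}\label{prop:tri}
Every complete solution has $b_i^2\asymp t$ and $\dot f\to-\sqrt C$. Exactly one of the following holds for it.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Condition \eqref{eq:trap} holds at some time, $a$ is bounded, and $g$ is collapsed.
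\item $a^2\asymp t$, and $g$ is noncollapsed.
\end{enumerate}
If only $B_1$ is twisted and $\limsup_{t\to\infty} x_1<1/(n_1+1)$, then \textup{(1)} holds. The incomplete solutions and the complete collapsed solutions form disjoint open sets of parameters.
\end{prop}

\begin{proof}
Each $b_i$ increases. It is unbounded, since otherwise $r_i\ge c$ and then $L_i\ge c'$ for large $t$. So $r\to0$, and \eqref{eq:general} gives $L\to0$, $\xi\to\sqrt C$ and $\dot f\to-\sqrt C$. From
\[
(b_i\dot b_i)^\cdot+(\xi-2L_i)b_i\dot b_i=1-x_i\in[\tfrac12,1]
\]
we get $b_i^2\asymp t$ and $L_i\asymp1/t$. Thus $r$, $L$ and $\dot L$ are $O(1/t)$. As the $x_i$ are bounded, the curvature of $g_t$ and the mixed curvature terms are $O(1/t)$ too. So $|\Rm|=O(1/t)$.

If \eqref{eq:trap} holds at some time, apply Lemma \ref{lem:loop} to the totally geodesic surfaces $dt^2+a^2\theta^2$. This gives (1).

Otherwise $\sum n_ix_i\ge e^{-4}/16$ for large $t$, and \eqref{eq:safe} gives $a^2\asymp t$. The end is then bi-Lipschitz to $dt^2+t\,\bar g$ for a fixed metric $\bar g$. So, for any fixed $c'$, balls of radius $s\le c'\sqrt{1+t}$ centered at level $t$ have volume at least $cs^n$. On $TB_i$ the Ricci tensor has eigenvalue $-\dot fL_i$, and $R=C$ at $t=0$. Hence $|\Rm|\ge c/(1+t)$, and only such balls enter the definition of noncollapsing. This gives (2).

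If only $B_1$ is twisted, \eqref{eq:x} is an equality. Under the stated bound we then have $\Delta_f(-\log x_1-c\log b_1)\ge0$ for large $t$. So $x_1\to0$ by Lemma \ref{lem:sub}. Finally, the failure of \eqref{eq:safe} and the validity of \eqref{eq:trap} at some time are open conditions.
\end{proof}

Put $\vartheta=2-a\xi-\dot a$ and $\eta=a\xi-\dot a$. For $m=1$, the functions $\vartheta$ and $u_1$ are equivalent to variables used in \cite[Section 2]{Law}, and $u_1$ also to one in \cite[Section 3]{DeWa}.

\begin{lem}\label{lem:sign}
Consider a solution of type \textup{(B)} on an initial interval where \eqref{eq:safe} holds. If all $\ep_i\le1$, then $\vartheta\ge0$ and $u_i\ge0$. If all $\ep_i\ge1$, then $\vartheta\le0$ and $u_i\le0$.
\end{lem}

\begin{proof}
We have $\dot\vartheta=a(\tr L^2-L_0^2-\Delta_f\log a)$. So \eqref{eq:ode} gives
\[
a\dot\vartheta=\tfrac12\sum n_i(2aL_i+Y_i)u_i,\qquad
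a\dot u_i=2(1-\ep_i)\frac{a^2}{b_i^2}+Y_i\vartheta-(\eta-Y_i)u_i .
\]
The unknowns and the coefficients are $O(t^2)$. Apply Lemma \ref{lem:positive} to $\pm(\vartheta,u_1,\dots,u_m)$, with $d\tau=dt/a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Suppose that all $\ep_i\le1$. On a complete solution, Lemmas \ref{lem:sub} and \ref{lem:sign} give $\sqrt Ca\le a\xi\le2$. So the solution is collapsed.

Suppose that $\max\ep_i>1$, and fix radii with $\sum n_i(\ep_i-1)b_i(0)^{-2}>0$. For small $C$ the solution is incomplete, by \eqref{eq:j0} and Lemma \ref{lem:complete}.

Consider next a limiting solution in Lemma \ref{lem:local}, with $C>0$ and with $b_i(0)^{-2}=0$ for every twisted factor. It has $x_i\equiv0$, so it exists for all $t$. Also $WL_0$ is constant, while $(W\xi)^\cdot\ge CW$. Hence \eqref{eq:trap} holds at some time, and
\begin{equation}\label{eq:large}
\text{all solutions near such a limiting solution are complete and collapsed.}
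\end{equation}
By scaling, this applies to our fixed radii when $C$ is large. Since $(0,\infty)$ is connected, Proposition \ref{prop:tri} yields a noncollapsed value of $C$. It also gives the asymptotics.
\end{proof}

\begin{prop}\label{prop:Ep}
For all $p\ge1$, $C>0$ and $b_2(0)>0$, some $\gamma$ gives a complete noncollapsed soliton on $E_p$.
\end{prop}

\begin{proof}
For $\gamma>0$, condition \eqref{eq:safe} fails at once. For $\gamma<0$, rescale so that $\gamma=-1$. As the original $\gamma$ tends to $-\infty$, the parameters $(\gamma,C,b_2(0)^{-2})$ tend to $(-1,0,0)$. By uniqueness, the limiting solution is the Taub--NUT metric. On it $x_1\to0$ and $L_0/\xi\to0$. So \eqref{eq:trap} holds for very negative $\gamma$, and Proposition \ref{prop:tri} applies as before.
\end{proof}

\section{Proof of Theorem \ref{thm:unique}}

All solutions in this section are of type (B).

\subsection{One twisted factor}

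\begin{prop}\label{prop:one}
Suppose that only $B_1$ is twisted. If a solution is complete, then increasing $b_1(0)$, with the other parameters fixed, gives a complete collapsed solution.
\end{prop}

\begin{proof}
Mark the second solution by a tilde, and rescale both so that $b_1(0)=1$. Then $\tilde C=\Lambda C$ and $\tilde b_i(0)^{-2}=\Lambda b_i(0)^{-2}$ for $i\ge2$, where $\Lambda>1$. For each solution normalize $W\sim t$. Define $\tau$ by $d\tau=dt/W$ and $\tau-\log t\to0$ as $t\to0$. Then $\partial_\tau^2=W^2\Delta_f$.

Put $x=x_1$, $e_0=CW^2$, $e_i=W^2/b_i^2$, and
\[
\mathcal S=e_0+n_1(2-x)e_1+\sum_{i\ge2}2n_ie_i .
\]
Equations \eqref{eq:general} and \eqref{eq:ode} give
\begin{align*}
\tfrac12(\log e_0)_{\tau\tau}&=\mathcal S,&\tfrac12(\log e_1)_{\tau\tau}&=\mathcal S-(1-x)e_1,\\
\tfrac12(\log e_i)_{\tau\tau}&=\mathcal S-e_i\quad(i\ge2),&\tfrac12(-\log x)_{\tau\tau}&=\big(1-(n_1+1)x\big)e_1 .
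\end{align*}
Each right-hand side is a sum of terms $\psi(x)e_i$, where $\psi$ is nonincreasing and is positive along the first solution. Write
\[
\psi(\tilde x)\tilde e_i-\psi(x)e_i=\psi(x)(\tilde e_i-e_i)+\tilde e_i\big(\psi(\tilde x)-\psi(x)\big).
\]
So $X=(\log(\tilde e_0/e_0),\dots,\log(\tilde e_m/e_m),\log(x/\tilde x))$ satisfies $X_{\tau\tau}=\mathbf MX$, where the entries of $\mathbf M$ are nonnegative and $O(e^{2\tau})$. As $\tau\to-\infty$,
\[
X=(\log\Lambda,0,\log\Lambda,\dots,\log\Lambda,0)+O(e^{2\tau}),\qquad X_\tau=O(e^{2\tau}).
\]
By Lemma \ref{lem:positive}, $X\ge0$ and $X_\tau\ge0$ on the common domain. Now $\tilde e_0>e_0$ forces $\tilde e_1>e_1$. This in turn makes $x/\tilde x$ strictly increasing.

At the right end of the $\tau$-interval of the first solution, $e_0\to\infty$. Since $\tilde e_0\ge e_0$, that interval contains the $\tau$-interval of the second solution. Hence $\tilde x\le x$ on the whole second solution, and $\limsup\tilde x<1/(n_1+1)$. Apply Lemma \ref{lem:complete} and Proposition \ref{prop:tri}.
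\end{proof}

\subsection{All degrees at least the index}

Assume now that all $\ep_i\ge1$. Put
\[
T=-f/C,\qquad \phi=\dot T^2,\qquad \Sigma=a/\dot T .
\]
Then $\Delta_fT=1$ and $\dot T>0$. The functions $b_i^2$, $\phi/T$ and $\Sigma$ are smooth in $(T,C)$ up to $T=0$, where $\phi/T=1$ and $\Sigma=2$. A prime denotes $\dot T\partial_t=\phi\,\partial_T$. This is $d/d\tau$ for a variable $\tau=\log T+O(1)$ near $T=0$. We write $\av X=\sum n_iX_i$ and set
\begin{gather*}
\alpha=(\log\phi)',\qquad\beta=(\log\Sigma)',\qquad V_i=(\log b_i^2)',\qquad K=C\phi,\\
Z_i=\frac{\ep_ia\dot T}{b_i^2},\qquad P_i=\frac{2\phi}{b_i^2},\qquad G_i=P_i-V_i,\qquad F=\av{Z^2},\qquad A=\tfrac12\av{Z^2-V^2}.
\end{gather*}
As $T\to0$ we have $\alpha\to1$, and the other functions in this display are $O(T)$.

The equation $\Delta_fT=1$ says that $\xi\dot T=1-\alpha/2$. Since $(\log a^2)'=\alpha+2\beta$, this is
\begin{equation}\label{eq:sum}
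\alpha+\beta+K+\av V=1 .
\end{equation}
We also have $\phi\Delta_fu=u''+(1-\alpha)u'$. So \eqref{eq:ode} and the definitions give
\begin{equation}\label{eq:bg1}
\begin{aligned}
(\alpha+2\beta)'&=-(1-\alpha)(\alpha+2\beta)+F,& V_i'&=-(1-\alpha)V_i+P_i-Z_i^2,\\
Z_i'&=(\alpha+\beta-V_i)Z_i,& G_i'&=-(1-\alpha+V_i)G_i+Z_i^2-V_i^2 .
\end{aligned}
\end{equation}
Using $\dot\xi=-\tr L^2$ as well, we obtain
\begin{equation}\label{eq:bg2}
\alpha'=-\alpha+(\alpha+\beta)^2+\beta^2+\av{V^2},\qquad \beta'=-\beta(1+\beta)+A .
\end{equation}
Differentiating \eqref{eq:sum} now yields
\begin{equation}\label{eq:constraint}
\av G=(1-\alpha-\beta)\beta+A .
\end{equation}
Finally, put
\[
\lambda=\alpha+2\beta-\av G,\qquad \Gamma=2+2\beta-\av G=2+(1+\alpha+\beta)\beta-A .
\]
We call a solution \emph{admissible on $[0,T_1]$} if it reaches $T=T_1$ and satisfies $x_i<1/(n_i+1)$ and $j>0$ on $[0,T_1]$. By Lemma \ref{lem:complete} and Proposition \ref{prop:tri}, a complete solution is admissible on every such interval.

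\begin{lem}\label{lem:apriori}
An admissible solution satisfies
\begin{gather*}
0\le V_i\le Z_i\le\tfrac12,\qquad \alpha,\beta,\lambda\ge0,\qquad 0\le G_i\le2Z_i^2,\\
F\ge2\beta(1+\beta),\qquad 2-K/2\le\Gamma\le2+2\beta .
\end{gather*}
In particular $\alpha,K,\av V\le1$, by \eqref{eq:sum}.
\end{lem}

\begin{proof}
We use Lemma \ref{lem:positive} for single functions. Since $u_i=\Sigma(V_i-Z_i)$, Lemma \ref{lem:sign} gives $0\le V_i\le Z_i$. Then \eqref{eq:bg1} and \eqref{eq:bg2} give $\alpha,\beta,G_i\ge0$. Also $\lambda'=-(1-\alpha)\lambda+\av{VP}$, so $\lambda\ge0$.

As $\beta\ge0$, we have $\Sigma\ge2$. So $Z_i=2x_i/(\ep_i\Sigma)\le\frac12$. The bound $G_i\le2Z_i^2$ then follows from
\[
(2Z_i^2-G_i)'=-(1-\alpha+V_i)(2Z_i^2-G_i)+(1-2V_i+2\alpha+4\beta)Z_i^2+V_i^2 .
\]

Let $D=F-2\beta(1+\beta)=2\beta'+\av{V^2}$. Completing the square and using $\av{Z^4}\le F^2$, we get
\begin{align*}
D'&=-(1+2\beta)D+2(\alpha+\beta)F+\av{(1+2\beta)V^2-2VZ^2}\\
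&\ge-(1+2\beta)D+2\beta F-\frac{F^2}{1+\beta}=-\Big(1+2\beta+\frac F{1+\beta}\Big)D .
\end{align*}
So $D\ge0$.

Lastly, $K-\av{Z-V}=a\dot Tj\ge0$ and $Z_i+V_i\le1$. Hence $A\le K/2$, and the bounds for $\Gamma$ follow.
\end{proof}

Let $\delta$ denote $\partial/\partial C$ with $T$ and the radii $b_i(0)$ fixed.

\begin{lem}\label{lem:cone}
Along an admissible solution, $\delta x_i\le0$ and $\delta j\ge\frac12$.
\end{lem}

\begin{proof}
Put
\[
h_i=\delta\log b_i^2,\qquad\sigma=-\delta\log\Sigma,\qquad\rho=-\delta\log(a\dot T),
\]
so that $-\delta\log a^2=\rho+\sigma$. Define
\[
p_i=h_i'+V_ih_i,\qquad y=\rho+\sigma-\av h,\qquad w=(2-K/2)\rho-\phi .
\]
Appendix A shows that
\begin{align}
p_i'={}&-(1-\alpha-V_i)p_i+(Z_i^2-V_i^2)h_i+(2Z_i^2-G_i)\sigma+G_i\rho,\label{eq:Lp}\\
y''={}&-(1-\alpha+\lambda)y'+\av{Ph}+\lambda(\sigma'+\phi),\label{eq:Ly}\\
(1+\beta)\sigma''={}&-(1+3\beta-\alpha\beta)\sigma'+\beta(\Gamma\rho-\phi)+(F-\beta\Gamma)\sigma\label{eq:Ls}\\
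&+\av{Vp+(Z^2-V^2+\beta P)h},\notag\\
w'={}&-\Big(1+\av V+\frac{\alpha K}{4-K}\Big)w+\Big(\beta+\frac K2-\frac{\alpha K}{4-K}\Big)\phi\label{eq:Lw}\\
&+\Big(2-\frac K2\Big)\Big[(1-\av V)\sigma+\av p+\av Vy+\big\langle(\av V-V)h\big\rangle\Big].\notag
\end{align}
Substitute $\rho=(w+\phi)/(2-K/2)$ and add the equations $h_i'=p_i-V_ih_i$. The result is a system $X'=\mathbf MX+\mathbf b$ for
\[
X=(p_i,\ \sigma',\ \sigma,\ h_i,\ y',\ y,\ w),
\]
in which $\mathbf b$ collects the multiples of $\phi$. By Lemma \ref{lem:apriori}, $\mathbf b$ and the off-diagonal entries of $\mathbf M$ are nonnegative. As $T\to0$, we have $X=O(T)$, and $\mathbf M$ tends to a lower triangular matrix with diagonal entries $0$ and $-1$. Lemma \ref{lem:positive} gives $X\ge0$, and hence $\rho\ge0$.

Thus $\delta\log x_i=-(\rho+\sigma+h_i)\le0$. Next, \eqref{eq:j} can be written as
\[
-\partial_Tj=\frac\Sigma2\sum\frac{n_i}{b_i^4}\Big(\ep_i-\frac{\partial_T(b_i^2)}\Sigma\Big)^2 .
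\]
Each expression being squared is nonnegative, because $V_i\le Z_i$. We know that $\delta\Sigma\le0$, $\delta b_i\ge0$ and $\delta\partial_T(b_i^2)=b_i^2p_i/\phi\ge0$. Therefore $\partial_T\delta j\ge0$. By \eqref{eq:j0}, $\delta j=\frac12$ at $T=0$.
\end{proof}

\begin{prop}\label{prop:all}
Suppose that all $\ep_i\ge1$, and fix the radii. If the solution with $C=C_0$ is complete, then every $C>C_0$ gives a complete collapsed solution.
\end{prop}

\begin{proof}
Fix $T_1$. Admissibility on $[0,T_1]$ is an open condition, so it holds on a maximal interval $[C_0,\bar C)$. For these $C$ and for $T\le T_1$, Lemma \ref{lem:cone} gives
\begin{equation}\label{eq:mono}
x_i(T,C)\le x_i(T,C_0),\qquad j(T,C)>(C-C_0)/2 .
\end{equation}
Suppose that $\bar C<\infty$. The corresponding weak inequalities pass to the solution with $C=\bar C$, wherever it is defined in $[0,T_1]$. If that solution did not reach $T_1$, it would be complete by Lemma \ref{lem:complete}, and then $T\to\infty$ on it. So it does reach $T_1$ and is admissible, a contradiction.

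Hence \eqref{eq:mono} holds for all $C>C_0$ and all $T$. These solutions are complete. Since $j\le\xi/a$, the function $a$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
In case (a), Theorem \ref{thm:exist} provides a noncollapsed value $C_*$. In case (b), small values of $b_1(0)$ are incomplete by \eqref{eq:j0}, and large values are collapsed by \eqref{eq:large}. So there is a noncollapsed value $b_*$.

By Propositions \ref{prop:all} and \ref{prop:one}, all larger values are complete and collapsed. A smaller value cannot be complete, since the same propositions would then make the threshold value collapsed. Continuity follows from the openness in Proposition \ref{prop:tri}.
\end{proof}

\section{The six-dimensional group actions}

Let $M^6$ be simply connected. Let a compact connected group $G$ act on it almost effectively with cohomogeneity one. Suppose that there is exactly one non-principal orbit $Q=G/K$, of codimension $d\ge2$. Then $M=G\times_K\R^d$, so $Q$ is simply connected and $K$ is connected. Denote the principal isotropy group by $H$.

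\begin{prop}\label{prop:actions}
Up to orbit equivalence, $M$ appears in the following table.
\[
\begin{array}{c|l}
d&M\\\hline
6&\mathbb C^3\text{ with the action of }SU(3)\\
4&\R^4\times\Sph^2,\quad E_p\ (p\ge1)\\
3&\R^3\times\Sph^3,\quad T\Sph^3\\
2&\R^2\times\Sph^4,\quad\cO_{\CP^2}(-k)\ (k\ge0),\quad\cO(-k,-l)\ (k\ge l\ge0)
\end{array}
\]
Every invariant metric has the form \eqref{eq:ansatz}, except possibly in these cases:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\R^4\times\Sph^2$, $\R^3\times\Sph^3$, and $\cO(-k,0)$ with $k\ge1$. Here $SU(2)\times SU(2)$ acts on the principal orbit $SU(2)/\mathbb Z_k\times\Sph^2$ as a product, with $k=1$ for the first two.
\item $\cO(-1,-1)$ and $\cO(-2,-2)$.
\item $E_1$ and $T\Sph^3$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N$ be the identity component of the kernel of the action on $Q$. Up to a finite cover, $G=G'\times N$ and $K=K'\times N$, and $N$ acts almost faithfully on $\R^d$. We use the list of transitive actions on spheres \cite{MS}.

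If $d=6$, then $G$ contains a transitive $SU(3)$. The value $d=5$ is excluded, since a circle is not simply connected.

If $d=4$, then $G'=SU(2)$ and $K'=U(1)$. So $N$ contains an $SU(2)$ acting transitively on $\Sph^3$. The circle $K'$ centralizes it, and so acts on $\mathbb C^2$ by scalars $z^p$ after conjugation. This gives $E_p$, where $E_0=\R^4\times\Sph^2$.

If $d=3$, then $Q=\Sph^3$, and the image of $N$ is normal in $SO(3)$. If this image is $SO(3)$, then $K'$ acts trivially on $\R^3$, and we get the product action. Otherwise $N$ is trivial, $G$ is locally $SO(4)$, and $M=T\Sph^3$.

If $d=2$, then $(Q,G')$ is $(\Sph^4,Sp(2))$, $(\CP^2,SU(3))$ or $(\Sph^2\times\Sph^2,SU(2)^2)$. This is the classification of compact simply connected homogeneous four-manifolds, see \cite[Theorem B.1]{DeWa}. So $M$ is the line bundle defined by a character of $K'$. If the character is nontrivial, $G'$ has the same orbits as $G$.

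Now exclude (A) and $T\Sph^3$. The tangent space of the principal orbit is the sum of a trivial line and of one nontrivial irreducible $H$-module for each factor $B_i$. By Schur's lemma, the metric has the form \eqref{eq:ansatz} unless two of these modules are equivalent. For $E_p$ their weights are $2$ and $2p$, which agree only for $p=1$. For $\cO(-k,-l)$ they are the characters $z_1^2$ and $z_2^2$ of $H=\{z_1^kz_2^l=1\}$. These are equivalent over $\R$ exactly when $(2,\pm2)\in\mathbb Z\,(k,l)$, which is case (B).
\end{proof}

\section{Proof of Theorem \ref{thm:six}}

In this section the soliton is as in Theorem \ref{thm:six}. By Proposition \ref{prop:DW} we may assume that $M$ is simply connected and $f$ is invariant, and we have $|\Rm|=O(1/t)$.

\subsection{Product orbits}

\begin{prop}\label{prop:A}
In case \textup{(A)}, the metric is doubly warped on $\R^4\times\Sph^2$ and $\R^3\times\Sph^3$, and has the form \eqref{eq:ansatz} on $\cO(-k,0)$.
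\end{prop}

\begin{proof}
The two factors of the orbit are orthogonal, by Schur's lemma. The equation $\Ric(\partial_t,\cdot)=0$ along the orbits is the same as for $SU(2)$ alone. It allows one to diagonalize $g_t$ and $\dot g_t$ in a common Milnor frame at one time. Then $g_t$ is diagonal at all times, by uniqueness for \eqref{eq:general}; see \cite[Proposition 2]{But}. So
\[
g=dt^2+\sum_{i=1}^3a_i^2\sigma_i^2+b^2g_{\Sph^2}.
\]
For distinct indices $i,j,l$ put $R_i=a_i/(a_ja_l)$, and let $v=a_1a_2a_3$. Then $\Delta_f\log b=b^{-2}$, and
\begin{align}
\Delta_f\log(a_i/a_j)&=(R_i-R_j)(R_i+R_j-R_l),\label{eq:ratio}\\
\Delta_f\log v&=2R_jR_l-\tfrac12(R_i-R_j-R_l)^2\le2a_i^{-2}.\label{eq:v}
\end{align}

We first show that $q=a_{\max}/a_{\min}$ tends to $1$. Along the orbits $\Ric=-\dot fL$, so $L=O(1/t)$. As in Proposition \ref{prop:tri}, it follows that $b^2=O(t)$. By noncollapsing, balls of radius $c\sqrt t$ at level $t$ have volume at least $c't^3$. Since $\mathrm{Vol}(g_t)$ increases, $\mathrm{Vol}(g_t)\ge ct^{5/2}$. Hence $v\ge ct^{3/2}$.

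If $t/a_{\max}^2\to0$, then \eqref{eq:v} would give $\log v\le o(\log t)$. So $a_{\max}^2=O(t)$ along a sequence tending to infinity, and $q$ is bounded along that sequence.

By \eqref{eq:ratio}, in the sense of distributions,
\begin{equation}\label{eq:q}
\Delta_f\log q\ge(R_{\max}-R_{\min})R_{\min}\ge(1-q^{-2})a_{\max}^{-2}\ge0 .
\end{equation}
So $q$ is eventually monotone and has a finite limit. Suppose that the limit exceeds $1$. Then $\Delta_f(\log q-c\log v)\ge0$ for large $t$, by \eqref{eq:v} and \eqref{eq:q}. Lemma \ref{lem:sub} gives $q\to\infty$, a contradiction. Hence $q\to1$.

On $\R^4\times\Sph^2$ and $\R^3\times\Sph^3$ we have $W=O(t^2)$ near $t=0$, so $W(\log q)^\cdot\to0$ there. By \eqref{eq:q}, $q$ is nondecreasing, and therefore $q\equiv1$.

On $\cO(-k,0)$ we use the ratio maximum principle of \cite[Section 6]{DeWa}. We have $a_1(0)=0$ and $a_2(0)=a_3(0)$. Suppose that $\sup_t\max(R_1/R_3,R_2/R_3)>1$. The supremum is then attained at an interior point by some $R_i/R_3$. Let $\{i,l\}=\{1,2\}$. At that point \eqref{eq:ratio} gives $R_l\ge R_i+R_3$, so $R_l/R_3$ is still larger. This is impossible, and so $a_2\le a_3$. By symmetry $a_2=a_3$.
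\end{proof}

\subsection{The bundles $\cO(-1,-1)$ and $\cO(-2,-2)$}

\begin{prop}\label{prop:B}
Case \textup{(B)} does not occur.
\end{prop}

\begin{proof}
Let $M=\cO(-k,-k)$ with $k\in\{1,2\}$. Let $X\in\mathfrak{su}(2)$ generate a unit speed rotation of $\Sph^2$. We may assume that the identity component $H^0$ is generated by $(X,X)$. The tangent space of the orbit is $\R\zeta\oplus\mathbb C^2$, where $\zeta=\frac12(X,-X)$. An invariant metric is given by $a=|\zeta|$ and a positive Hermitian matrix $\mathsf G$. At $t=0$ we have $a=0$, $\dot a=k/2$ and $\mathsf G>0$.

Let $J=\mathrm{diag}(1,-1)$. The formula for the scalar curvature of a homogeneous space \cite[7.39]{Besse} gives
\[
S=2\tr\mathsf G^{-1}-\frac{a^2}2\tr\big((\mathsf G^{-1}J)^2\big)-\frac{|\mathsf G_{12}|^2}{a^2\det\mathsf G}.
\]
Write $\mathsf G=U^*\mathrm{diag}(b_1^2,b_2^2)U$ with $U\in SU(1,1)$. Modulo diagonal matrices, $U$ is a point $z$ of the hyperbolic plane, and $(b_1,b_2,z)$ are smooth coordinates for $\mathsf G$. Let $\chi$ be the distance from $z$ to the class of the identity. Put $\Lambda=(b_1^2+b_2^2)^2/(4b_1^2b_2^2)$, $L_0=\dot a/a$ and $L_i=\dot b_i/b_i$. Then $\tr L=L_0+2L_1+2L_2$, and
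\[
\tr L^2=L_0^2+2L_1^2+2L_2^2+\Lambda|\dot z|^2,\qquad
S=\sum_i\Big(\frac{2\cosh\chi}{b_i^2}-\frac{a^2}{2b_i^4}\Big)-\frac{\Lambda\sinh^2\chi}{a^2}.
\]
Set
\[
Y_i=\frac{a^2}{b_i^2},\qquad N=\Lambda\big(a^2|\dot z|^2+\sinh^2\chi\big),\qquad \mu_1=-\mu_2=\frac{b_1^2-b_2^2}{b_1^2+b_2^2}.
\]
The equation $\dot L+\xi L=r$ is the Euler--Lagrange equation of $\int W(\tr L^2-S)\,dt$, with $W$ held fixed. Hence
\begin{align*}
a^2\Delta_f\log a&=\tfrac12(Y_1^2+Y_2^2)-\Lambda\sinh^2\chi,\\
a^2\Delta_f\log b_i&=Y_i\cosh\chi-\tfrac12Y_i^2+\tfrac12\mu_iN .
\end{align*}
With $\vartheta$, $\eta$ and $u_i=2aL_i-Y_i$ as in Lemma \ref{lem:sign}, these give
\begin{align*}
a\dot\vartheta&=\textstyle\sum\big(Y_iu_i+\frac12u_i^2\big)+N,\\
a\dot u_i&=Y_i(2\cosh\chi-2+\vartheta)-(\eta-Y_i)u_i+\mu_iN .
\end{align*}

The term $\mu_iN$ may be negative, so we pass to $p_i=\vartheta+u_i$ and $q=u_1+u_2$. Since $|\mu_i|<1$ and $\eta=Y_1+Y_2+q-a\dot f$, we have
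\begin{gather*}
a\dot\vartheta\ge\textstyle\sum Y_i(p_i-\vartheta),\qquad a\dot q\ge\sum Y_ip_i-\eta q,\\
a\dot p_1\ge Y_1p_1+Y_2(p_2-p_1)+(\vartheta-p_1)(q-a\dot f),
\end{gather*}
and likewise for $p_2$.

Let $h=\min(\vartheta,p_1,p_2,q)$. At $t=0$ we have $\vartheta=p_i=2-k\ge0$ and $q=0$, so $h(0)=0$. Apply the above inequality for whichever function attains the minimum, and recall that $\dot f<0$. Almost everywhere on $\{h<0\}$ we obtain
\[
\dot h\ge a^{-1}\big(Y_1+Y_2+|\eta|+|u_1|+|u_2|\big)h .
\]
The coefficient is bounded on bounded intervals, including near $t=0$. By Gronwall's inequality, $h\ge0$.

So $\vartheta\ge0$, and Lemma \ref{lem:sub} gives $\dot a\le2-\sqrt Ca$. Thus $a$ is bounded. The fiber over the base point is a component of the fixed point set of $H^0$, so it is totally geodesic. By Lemma \ref{lem:loop} the soliton is collapsed, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
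We go through the table in Proposition \ref{prop:actions}.

On $\mathbb C^3$ the solution is of type (N), and $x_1\le x_1(0)=\frac13$. Equality holds in \eqref{eq:x}, so $x_1$ is nonincreasing. By Proposition \ref{prop:tri}, noncollapsing forces $x_1\equiv\frac13$. The orbits are round, and $g$ is the Bryant soliton \cite{Bryant}.

For the product actions on $\R^4\times\Sph^2$ and $\R^3\times\Sph^3$, Proposition \ref{prop:A} gives (iii). For $E_p$ with $p\ge2$, Proposition \ref{prop:tri} gives (v). Case (C) is (vi).

Let $d=2$. By Propositions \ref{prop:actions}, \ref{prop:A} and \ref{prop:B}, the metric has the form \eqref{eq:ansatz}. We have $\ep_1=0$ over $\Sph^4$, $\ep_1=k/3$ over $\CP^2$, and $(\ep_1,\ep_2)=(k/2,l/2)$ over $\Sph^2\times\Sph^2$. Theorem \ref{thm:exist} leaves exactly the line bundles in (ii), (iv) and (v). Theorem \ref{thm:unique} classifies the metrics in (ii) and (iv): use part (a) for $l\ge2$ and part (b) for $l=0$.

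For the converse, Theorem \ref{thm:exist} covers the line bundles, and Proposition \ref{prop:Ep} covers $E_p$. The Bryant and $\mathcal{IDW}$ solitons are asymptotically paraboloidal \cite{Bryant,DW09}, and so noncollapsed as in Proposition \ref{prop:tri}. The action on $T\Sph^3=\Sph^3\times\operatorname{Im}\mathbb H$ is
\[
(g_1,g_2)\cdot(q,v)=(g_1qg_2^{-1},\,g_2vg_2^{-1}),
\]
and it preserves the $\mathcal{IDW}$ solitons on $\R^3\times\Sph^3$.

Finally, the singular orbit is the set where $R$ takes its maximum $C$. So $C$ times its induced metric is a homothety invariant. For each action in (iii)--(vi), this invariant takes uncountably many values on the solitons just described.
\end{proof}

\appendix
\section{Calculations of the linearized equations}

We keep the notation of Lemma \ref{lem:cone} and put $\nu=-\delta\log\phi=\rho-\sigma$. Since a prime is $\phi\,\partial_T$, we have $\delta(u')=(\delta u)'-\nu u'$. Thus
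\begin{gather*}
\delta K=\phi-\nu K,\qquad\delta V_i=h_i'-\nu V_i,\qquad\delta\beta=-\sigma'-\nu\beta,\\
\delta(\alpha+\beta)=-\rho'-\nu(\alpha+\beta),\qquad\delta Z_i=-(\rho+h_i)Z_i,\qquad\delta P_i=-(\nu+h_i)P_i .
\end{gather*}
Applying $\delta$ to \eqref{eq:sum} gives
\begin{equation}\label{eq:rho}
\rho'=-\rho+\sigma+\phi+\av{h'},\qquad\text{that is,}\qquad\nu=\phi+\sigma'-y' .
\end{equation}
Insert $h_i'=p_i-V_ih_i$ and $\av h=\rho+\sigma-y$. Then
\[
\rho'=-(1+\av V)\rho+\phi+(1-\av V)\sigma+\av p+\av Vy+\big\langle(\av V-V)h\big\rangle .
\]
Together with $K'=\alpha K$, $\phi'=\alpha\phi$ and \eqref{eq:sum}, this gives \eqref{eq:Lw}.

Next, $\Delta_f=\phi\,\partial_T^2+\partial_T$. So an equation $\Delta_fu=\psi$ linearizes to
\[
(\delta u)''+(1-\alpha)(\delta u)'=\phi\,\delta\psi+\nu(\phi\psi-u').
\]
For $u=\log b_i^2$ we have $\phi\psi=P_i-Z_i^2$, and
\[
h_i''+(1-\alpha)h_i'=(2Z_i^2-P_i)h_i+2Z_i^2\sigma+G_i\nu .
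\]
With the formula for $V_i'$, this is \eqref{eq:Lp}. For $u=-\log a^2-\sum n_i\log b_i^2$ we have $\phi\psi=-\av P$ and $\delta u=y$. So
\[
y''+(1-\alpha)y'=\av{Ph}+\lambda\nu ,
\]
which is \eqref{eq:Ly} by \eqref{eq:rho}.

Finally, put $E=F\sigma+\av{Vp+(Z^2-V^2)h}$, so that $\delta A=-2A\nu-E$. Apply $\delta$ to the equation for $\beta$ in \eqref{eq:bg2} and to \eqref{eq:constraint}. After eliminating $\nu'$ and $\rho'$ by \eqref{eq:rho}, we get
\begin{align*}
\sigma''&=-(1+\beta)\sigma'+\beta\big(2\nu-\phi-\av{h'}\big)+E,\\
(1+\beta)\big(\phi+\av{h'}\big)&=\phi+\av G\nu+(1-\alpha-\beta)\sigma'+E-\av{Ph}.
\end{align*}
Multiply the first equation by $1+\beta$ and substitute the second. This gives
\[
(1+\beta)\sigma''=-(1+3\beta-\alpha\beta)\sigma'+\beta(\Gamma\nu-\phi)+E+\beta\av{Ph},
\]
which is \eqref{eq:Ls}.

\begin{thebibliography}{99}
\bibitem{App} A. Appleton, \emph{A family of non-collapsed steady Ricci solitons in even dimensions greater or equal to four}, arXiv:1708.00161.
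\bibitem{Besse} A. Besse, \emph{Einstein manifolds}, Springer, 1987.
\bibitem{Bryant} R. Bryant, \emph{Ricci flow solitons in dimension three with $SO(3)$-symmetries}, preprint, 2005.
\bibitem{But} T. Buttsworth, \emph{$SU(2)$-invariant steady gradient Ricci solitons on four-manifolds}, arXiv:2111.12807.
\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982).
\bibitem{Chen} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009).
\bibitem{Chi} H. Chi, \emph{Infinitely many non-collapsed steady Ricci solitons on complex line bundles}, arXiv:2412.16907.
\bibitem{DW09} A. Dancer and M. Wang, \emph{Some new examples of non-K\"ahler Ricci solitons}, Math. Res. Lett. 16 (2009).
\bibitem{DW11} A. Dancer and M. Wang, \emph{On Ricci solitons of cohomogeneity one}, Ann. Global Anal. Geom. 39 (2011).
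\bibitem{DeWa} Y. Deng and G. Wang, \emph{Classification of cohomogeneity one steady gradient Ricci solitons in dimensions four and five}, arXiv:2611.08206.
\bibitem{Ivey} T. Ivey, \emph{New examples of complete Ricci solitons}, Proc. Amer. Math. Soc. 122 (1994).
\bibitem{Law} M. B. Law, \emph{Uniqueness and stability of Appleton's solitons}, arXiv:2611.10444.
\bibitem{MS} D. Montgomery and H. Samelson, \emph{Transformation groups of spheres}, Ann. of Math. 44 (1943).
\bibitem{RT} E. Ribeiro Jr and H. Tran, \emph{Steady conformally K\"ahler Ricci solitons with isoparametric potential}, arXiv:2610.40994.
\bibitem{Wink} M. Wink, \emph{Complete Ricci solitons via estimates on the soliton potential}, Int. Math. Res. Not. (2021).
\end{thebibliography}

\end{document}
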